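\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbf Z}}
\def\eps{\varepsilon}
\def\1{{\mathbf 1}}
\def\M{{\mathcal M}}
\title{On Self-Joinings and Centralizers\\ of Rank One Transformations without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

For rank one transformations of a probability space J.~King proved that the centralizer is the weak closure of the powers \cite{K86}, and that mixing implies minimal self-joinings (MSJ) \cite{K88}. V.V.~Ryzhikov \cite{R11} obtained MSJ, hence a trivial centralizer, for mixing rank one transformations of an infinite measure space (see also \cite{RT}). He later showed that any ergodic self-joining $\nu$ of an infinite rank one transformation satisfies $\frac12\nu\le\eta$ for some limit $\eta$ of off-diagonal measures \cite{R19}. There $\eta$ is not asserted to be a joining, since mass may escape to infinity. For finite measure the same bound is in \cite{R93}, \cite{JRR}.

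Ryzhikov's survey \cite[\S 12, items 1.1 and 1.3]{R20} lists three related problems. King asked whether one can always take $\eta=\nu$ (this is recorded as open in \cite{CR} too). Ryzhikov conjectured that the constant $\frac12$ cannot be improved. E.~Roy asked whether the weak closure theorem holds in infinite measure; the result of \cite{R11} was a partial answer.

In this note we settle the three problems. Theorem 1 answers King's question in the negative, for finite and for infinite measure. Theorem 2 shows that one can always find a limit $\eta$ {\it which is a joining} and satisfies $\frac23\nu\le\eta$. This disproves the conjecture and replaces the mixing hypothesis of \cite{R11} by a necessary and sufficient condition for MSJ. Theorem 3 answers Roy's question in the affirmative, even for nonsingular rank one transformations. We do not determine the best constant: it lies between $\frac23$ and $\frac{11}{12}$.

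\section{Rank one constructions and King's question}

Let $(X,\mu)$ be a non-atomic $\sigma$-finite Lebesgue space, with $\mu(X)=1$ or $\mu(X)=\infty$. An automorphism $T$ has {\it rank one} if there are towers
$$U_j=E_j\sqcup TE_j\sqcup\dots\sqcup T^{h_j-1}E_j,\qquad 0<\mu(E_j)<\infty,$$
such that each set $A$ of finite measure admits unions $A_j$ of levels of $U_j$ with $\mu(A\triangle A_j)\to0$. We use the standard facts that such a $T$ is ergodic, has simple spectrum, and that $\mu(E_j)\to0$.

\medskip
{\bf Joinings.} A {\it self-joining} is a $T\times T$-invariant measure on $X\times X$ both of whose marginals are $\mu$. As in \cite{R11}, it is called {\it ergodic} if it is an extreme point of the set of self-joinings. This is so whenever $T\times T$ acts ergodically on it. The {\it off-diagonals} are the joinings $\Delta^k(A\times B)=\mu(T^kA\cap B)$. An infinite transformation has {\it MSJ} if it has no other ergodic self-joinings.

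Let $\M$ be the set of measures on $X\times X$ with both marginals at most $\mu$. Convergence in $\M$ means convergence on all rectangles with sides of finite measure. This is weak convergence of the associated positive contractions of $L_2$, so $\M$ is compact and metrizable.

\medskip
{\bf THEOREM 1.} {\it Both for $\mu(X)=1$ and for $\mu(X)=\infty$ there is a rank one transformation with an ergodic self-joining $\nu$ that is not a limit of off-diagonals. Moreover, $\Delta^{k_i}\to\eta\ge c\nu$ implies $c\le\frac{11}{12}$.}
\medskip

We shall stack three towers according to a sequence of permutations. The signs of the permutations form a generalized Morse sequence \cite{Ke}. As in Katok's well-known rank one example, extra levels are inserted in one half of each stage only.

\medskip
{\bf A word of permutations.} Let $L=3K$ be large. Choose signs $\eps_1,\dots,\eps_L$ with
$$\Big|\sum_i\eps_i\eps_{i+n}\Big|\le L^{2/3}+2\quad(n\ne0),\qquad \sum_i\eps_i\not\equiv0\pmod 3 .$$
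Such signs exist. For random signs and fixed $n$ the products $\eps_i\eps_{i+n}$ are independent, so Hoeffding's inequality gives the bound $L^{2/3}$ for all $n\neq 0$ at once with probability close to 1. Then we change $\eps_L$ if necessary.

Put $u(i)=\eps_1+\dots+\eps_i\in\Z_3$, $u(0)=0$, and define words $p,v,q$ of length $L$ by
$$p_i=u(i),\qquad v_i=u(i)+\eps_i,\qquad q_i=u(i)+2\eps_i=u(i-1).$$
Let $\alpha=u(L)$, $\beta=u(0)$, and let $\gamma$ be the third element of $\Z_3$. Put $q'=q\alpha$, $v'=v\beta$, $p'=p\gamma$. Since $q\alpha=\beta p$, we have
\begin{equation}\label{word}
q'v'p'=\beta\,(pvq)\,\alpha\gamma .
\end{equation}
Consider the matrix whose rows, numbered $0,1,2$, are
$$\begin{array}{c}
(pvq)^K\,(q'v'p')^K\\ (vqp)^K\,(v'p'q')^K\\ (qpv)^K\,(p'q'v')^K .
\end{array}$$
It has $r=2L^2+L$ columns. The column number $t$, $0\le t<r$, is a permutation $\sigma(t)$ of $\Z_3$, with entry $\sigma(t)a$ in row $a$. Let $s(t)$ be its sign, let $s(t)=0$ for all other $t\in\Z$, and put $C(n)=\frac1r\sum_ts(t)s(t+n)$. We need two properties.

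\smallskip
(a) {\it All but $7L$ entries of each row are covered by disjoint copies of the word $pvq$.}

\smallskip
(b) {\it If $R\ge r$ and $0<n<R$, then $|C(n)|+|C(R-n)|\le\theta(L)$, where $\theta(L)\to\frac12$ as $L\to\infty$.}
\smallskip

By (\ref{word}) each half of each row contains $K-1$ disjoint copies of $pvq$. This gives (a).

The permutation $a\mapsto u(i)+\eps_ia$, which is the column $(p_i,v_i,q_i)$, has sign $\eps_i$. So $s$ consists of $L$ copies of $\eps$ starting at the points $aL$, of $L$ copies of $-\eps$ starting at the points $L^2+b(L+1)$, where $0\le a,b<L$, and of $L$ single entries. Let $N(n)$ be the number of pairs of starting points at distance $n>0$. A shifted copy meets at most two copies, hence
$$r|C(n)|\le L\,N(n)+4L(L^{2/3}+2)+2L .$$
Distances within the first half are multiples of $L$, and distances within the second half are multiples of $L+1$. All of them are less than $L^2$, so no distance is of both kinds. A distance $L^2+b(L+1)-aL$ between the halves determines $b$ (reduce modulo $L$) and then $a$. Thus $N(n)\le L$ always, and $N(n)\le1$ for $n\ge L^2$. One of $n$, $R-n$ is at least $r/2>L^2$, and (b) follows.

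\medskip
{\bf Three-tower construction.} Take $L_j\to\infty$ and the corresponding $r_j,\sigma_j,s_j,C_j$. Put $R_j=r_j$ for all $j$ to get a probability space, or $R_j=2r_j$ for all $j$ to get an infinite one.

At stage $j$ we have three towers of intervals of equal width, of height $N_j$, with bases $I_j^a$, $a\in\Z_3$. We start from $N_1=1$ and width $\frac13$. Cut each tower into $r_j$ equal columns. The new tower $a$ is obtained by stacking, for $t=0,\dots,r_j-1$, the column $t$ of the old tower $\sigma_j(t)a$, and then adding $(R_j-r_j)N_j$ spacers on top. Every column is used exactly once, and $N_{j+1}=R_jN_j$. In the limit we get an automorphism $T$.

This $T$ has rank one. Indeed, each copy of $pvq$ from (a) corresponds to a piece of height $3L_jN_j$ of a tower of stage $j+1$. All these pieces visit the same levels of stage $j$ in the same order. Put side by side, they form one tower $U_j$, each level of which lies in a level of stage $j$. By (a), $U_j$ covers each level of stage $j$ up to a fraction $21L_j/r_j\to0$. Finally, unions of levels of stage $j$ approximate every set of finite measure.

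\medskip
{\bf The joining.} Almost every $x$ has two {\it mates} $x',x''$: the points of the other two towers with the same height and the same position within the level. They do not depend on the stage, and $T$ sends mates to mates. So
$$\nu=\int\delta_x\times\tfrac12(\delta_{x'}+\delta_{x''})\,d\mu(x)$$
is a self-joining. Put $I_j=\bigcup_aI_j^a$ and $D_j=\bigcup_{a\ne b}I_j^a\times I_j^b$. Then $\nu(D_j)=\mu(I_j)$.

\medskip
Proof of Theorem 1. Let $\theta_j=\sup_{i\ge j}\theta(L_i)$. We show that
\begin{equation}\label{gap}
\Delta^k(D_j)\le\frac{5+\theta_j}{6}\,\mu(I_j)\qquad\text{for all }k\in\Z .
\end{equation}
At a stage $i>j$ the set $I_j$ consists of the levels at the heights $tN_j$, where
$$t=t_j+R_jt_{j+1}+\dots+R_j\cdots R_{i-2}\,t_{i-1},\qquad 0\le t_l<r_l .$$
There are $\rho=r_j\cdots r_{i-1}$ such $t$; call them admissible. In particular $\Delta^k(D_j)=0$ unless $k=nN_j$ with $n\ne0$. The level $tN_j$ of the tower $a$ lies in $I_j^{\pi(t)a}$, where $\pi(t)=\sigma_j(t_j)\cdots\sigma_{i-1}(t_{i-1})$. Let $\tau(t)=\prod_ls_l(t_l)$ be the sign of $\pi(t)$, and let $\tau(t)=0$ for non-admissible $t$. Put $\Gamma_{j,i}(n)=\frac1\rho\sum_t\tau(t)\tau(t+n)$, and let $\Gamma_{i,i}$ be the indicator of $\{0\}$. For $n=n_0+R_jn'$, $0\le n_0<R_j$, addition with carry gives
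$$\Gamma_{j,i}(n)=C_j(n_0)\,\Gamma_{j+1,i}(n')+C_j(R_j-n_0)\,\Gamma_{j+1,i}(n'+1).$$
If $n_0\ne0$, then $|\Gamma_{j,i}(n)|\le\theta_j$ by (b), since $|\Gamma_{j+1,i}|\le1$. If $n_0=0$, then $\Gamma_{j,i}(n)=\Gamma_{j+1,i}(n')$. By induction $|\Gamma_{j,i}(n)|\le\theta_j$ for all $n\ne0$.

Two permutations of three letters with opposite signs agree at exactly one letter. So, for admissible $t$ and $t+n$, the proportion of $a$ with $\pi(t)a\ne\pi(t+n)a$ is at most $\frac16(5+\tau(t)\tau(t+n))$. Summing over $t$ we get
$$\Delta^{k}(D_j)\le\frac{5+\Gamma_{j,i}(n)}6\,\mu(I_j)+|k|\,\mu(I_i),$$
where the last term accounts for the points that leave their tower of stage $i$. Letting $i\to\infty$ gives (\ref{gap}). If $\Delta^{k_i}\to\eta\ge c\nu$, then $c\le(5+\theta_j)/6$ for all $j$, so $c\le\frac{11}{12}$.

It remains to see that $\nu$ is ergodic. Suppose that $W$ is an invariant set which is neither null nor conull for $\nu$. Since $T$ is ergodic, almost every $x$ has exactly one mate $y$ with $(x,y)\in W$, and the same holds with the coordinates exchanged. So $W$ is the graph of an automorphism commuting with $T$, and its graph joining gives $D_j$ the measure $\mu(I_j)$. By Theorem 3, whose proof does not use this construction, that joining is a limit of off-diagonals. This contradicts (\ref{gap}) for large $j$. $\square$

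\section{Self-joinings of arbitrary rank one transformations}

{\bf THEOREM 2.} {\it Let $\nu$ be an ergodic self-joining of a rank one transformation of a finite or infinite measure space. Then there are integers $k_j$ and a self-joining $\nu'$ such that}
$$\Delta^{k_j}\to\tfrac23\,\nu+\tfrac13\,\nu' .$$

{\bf COROLLARY 1.} {\it An infinite rank one transformation has MSJ if and only if every self-joining that is a limit of off-diagonals has the form $\sum_kc_k\Delta^k$. In particular, it has MSJ if for one set $A$, $0<\mu(A)<\infty$, and some $c<1$
$$\limsup_{|k|\to\infty}\mu(T^kA\cap B)\le c\,\mu(A)$$
for all sets $B$ of finite measure.}

\medskip
{\bf REMARK.} The case $c=0$ contains the theorem of \cite{R11}, and the case $c<\frac12$ follows from \cite{R19}. The corollary puts no condition on the limits that lose mass, however little. For finite measure and flat-roof towers King \cite{K01} proved that $\nu$ itself is a limit of off-diagonals; a strong operator version for a class of such towers is in \cite{CE}. The coefficients $a_k$ used below come from \cite{R11}, and Lemma 2 is a variant of Ryzhikov's Choice Lemma \cite{R93}, \cite{JRR}, \cite{R19}. The new parts of the proof are Steps 2--4.

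\medskip
Proof of Corollary 1. If the limit in Theorem 2 is $\sum c_k\Delta^k$, then $\nu$ is carried by the graphs of the powers of $T$. Being ergodic, it is an off-diagonal. Conversely, by Lemma 1 below the extreme points of the compact convex set of invariant elements of $\M$ are $0$ and the ergodic self-joinings. So under MSJ Choquet's theorem gives every self-joining the form $\sum c_k\Delta^k$. Under the last hypothesis of the corollary, any limit $\eta$ along $|k_j|\to\infty$ has $\eta(A\times X)\le c\mu(A)$ and is not a joining. $\square$

\medskip
{\bf Bands.} For uniformly bounded functions $g_j$ we write $g_j\approx0$ if $\int_A|g_j|\,d\mu\to0$ for all $A$ of finite measure. Then $\int\psi g_j\,d\mu\to0$ for all $\psi\in L_1$. A sequence of sets is {\it negligible} if their indicators are $\approx0$. For example, $X\setminus U_j$ is negligible.

A {\it band} is a union of consecutive levels of $U_j$. Fix $F$ with $\mu(F)=1$ and put $m(Y)=\mu(F\cap Y)$. For bands $Y_j$ we have $\mu(Y_j\triangle TY_j)\le2\mu(E_j)\to0$. So by ergodicity
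\begin{equation}\label{band}
m(Y_j)\to w\quad\Longrightarrow\quad \1_{Y_j}\to w\ \text{ weakly$^*$ in }L_\infty .
\end{equation}
Let $\Delta^k_Y$ be the restriction of $\Delta^k$ to $Y\times X$. In the situation of (\ref{band}), any limit of measures $\Delta^{k_j}_{Y_j}$ is invariant and has first marginal at most $w\mu$.

\medskip
{\bf LEMMA 1.} {\it Both marginals of an invariant $\lambda\in\M$ equal $c(\lambda)\mu$, with the same constant $c(\lambda)$. If $\lambda\le\nu$ for an ergodic self-joining $\nu$, then $\lambda=c(\lambda)\nu$.}

\medskip
Proof. Since $T$ is ergodic, the marginals are $a\mu$ and $b\mu$. For each $i$ the sets $T^{i-l}E_j$, $0\le l<h_j$, are disjoint, so
$$\lambda(U_j\times T^iE_j)=\sum_{l=0}^{h_j-1}\lambda(E_j\times T^{i-l}E_j)\le a\mu(E_j).$$
Hence $\lambda(U_j\times F_j)\le a\mu(F_j)$ for unions of levels $F_j$ approximating $F$, and in the limit $b\le a$. By symmetry $a=b$. If $\lambda\le\nu$ and $0<a<1$, then $\lambda/a$ and $(\nu-\lambda)/(1-a)$ are self-joinings, so both equal $\nu$. The cases $a=0,1$ are trivial. $\square$

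\medskip
{\bf LEMMA 2.} {\it Let $\nu$ be an ergodic self-joining, $Y_j^k$ bands of $U_j$, and $b_j^k\ge0$ weights with $\sum_kb_j^k\le2$. Suppose that for some $\gamma\in[0,1]$
$$\sum_kb_j^k\Delta^k_{Y_j^k}\to\gamma\nu,\qquad\sum_kb_j^k\,m(Y_j^k)\to\gamma .$$
Then there are sets $G_j$ with $\sum_{k\notin G_j}b_j^k\to0$ such that $\Delta^k_{Y_j^k}-m(Y_j^k)\nu\to0$ uniformly in $k\in G_j$.}

\medskip
Proof. Let $\beta_j$ be the measure on $\M\times[0,1]$ with masses $b_j^k$ at the points $(\Delta^k_{Y_j^k},m(Y_j^k))$. Any limit point $\beta$ of $\beta_j$ is carried by pairs $(\lambda,w)$ with $\lambda$ invariant and $c(\lambda)\le w$. Also $\int\lambda\,d\beta=\gamma\nu$ and $\int w\,d\beta=\gamma$. For each Borel set $H$ Lemma 1 gives $\int_H\lambda\,d\beta=\big(\int_Hc(\lambda)\,d\beta\big)\nu$. Hence $\lambda=c(\lambda)\nu$ almost everywhere and $\int c(\lambda)\,d\beta=\gamma$, which forces $c(\lambda)=w$. So the distance between $\lambda$ and $w\nu$ tends to zero in $\beta_j$-measure, as required. $\square$

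\medskip
Proof of Theorem 2. We pass to subsequences freely and usually omit the index $j$. For $x\in U$ let $\ell(x)$ be the number of its level. Let $\Pi f$ be the function equal to the mean of $f$ on each level and to 0 outside $U$; then $\Pi f\to f$ in $L_2$. We write $Tf=f\circ T$. Disintegrate $\nu$ over the first coordinate and put $Pf(x)=\int f\,d\nu_x$. The operators $P,P^*$ are positive contractions of all $L_p$, fix the constants and commute with $T$.

\medskip
{\bf Step 1. The least good shift.} Put
$$a_k=\frac{\nu(E\times T^kE)}{\mu(E)},\qquad k\in\Z .$$
Any $h$ consecutive numbers $a_k$ have sum at most 1. If $f=\sum_{l=0}^{h-1}f_l\1_{T^lE}$, then for every $i\in\Z$
\begin{equation}\label{mean}
\frac1{\mu(E)}\int_{T^iE}Pf\,d\mu=\sum_{k:\ 0\le i+k<h}a_kf_{i+k}.
\end{equation}
For $|k|<h$ let
$$Y^k=\{x\in U:\ 0\le\ell(x)+k<h\},\qquad w(k)=m(Y^k).$$
Note that $T^kY^k=Y^{-k}$. By (\ref{mean}) the measures $\nu$ and $\sum_{|k|<h}a_k\Delta^k_{Y^k}$ agree on products of levels. Since $\sum_{|k|<h}a_k\le2$, the second measure tends to $\nu$. Evaluating both on $F_j\times U$ and on $U\times F_j$, we also get $\sum a_kw(\pm k)\to1$.

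Apply Lemma 2 to $\nu$ and to its image $\nu^*$ under the flip $(x,y)\mapsto(y,x)$. We get sets $G_j\subset(-h,h)$, whose complements in $(-h,h)$ have vanishing $a$-weight, such that uniformly in $k\in G_j$
\begin{equation}\label{good}
\Delta^k_{Y^k}-w(k)\nu\to0,\qquad w(k)-w(-k)\to0 .
\end{equation}

We may assume that the measures $\sum_{0\le k<h}a_k\delta_{w(k)}$ and $\sum_{-h<k<0}a_k\delta_{w(k)}$ on $[0,1]$ converge. Let $d$ be the largest point in the union of the supports of the two limits. The sum of the limits has mass at most 2 and first moment 1, so $d\ge\frac12$. Replacing $\nu$ by $\nu^*$ if necessary, we assume that $d$ is in the support of the first limit. After removing from $G_j$ a set of vanishing weight we have $\max_{G_j}w\le d+o(1)$.

Call a sequence $k_j\in G_j$ {\it extremal} if $k_j\ge0$ and $w(k_j)\to d$. By the choice of $d$, extremal sequences exist and can be chosen outside any prescribed sets of vanishing weight. Put
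$$\kappa=\kappa_j=\min\{|k|:k\in G_j\}.$$
Since $w$ is non-increasing on $[0,h)$, we have $w(\pm\kappa)\to d$. Also $\alpha_j:=\sum_{|k|<\kappa}a_k\to0$. Let $W$ be the set of pairs $(x,y)\in U\times U$ with $|\ell(x)-\ell(y)|\ge\kappa$. For a union of levels $A_j$ we have $\nu((A_j\times U)\setminus W)\le\alpha_j\mu(A_j)$. Hence
\begin{equation}\label{far}
\nu\big((A\times X)\setminus W\big)\to0\qquad\text{whenever }\mu(A)<\infty .
\end{equation}

{\bf Step 2. No mass is lost.} {\it If $n=n_j$ is an extremal sequence or $n_j=\kappa_j$, then each limit point $\eta$ of $\Delta^{n}$ is a self-joining.}

Put $Y=Y^n$. One of $\pm n$ is in $G_j$, so by (\ref{good}) we may assume that $\Delta^n_Y\to d\tilde\nu$, where $\tilde\nu$ is $\nu$ or $\nu^*$. The band $Y^\kappa\setminus Y$ is negligible by (\ref{band}). If $(x,y)\in W$, then $x$ or $y$ is in $Y^\kappa$, because $U\setminus Y^\kappa$ consists of $\kappa$ consecutive levels. So by (\ref{far}), for $A$ of finite measure,
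\begin{align*}
\int_F(1-T^nP\1_A)\,d\mu&=\int\1_F(x)\big(1-\1_A(T^ny)\big)\,d\nu\\
&\le\int_Y\1_F\,(1-T^nP\1_A)\,d\mu+\int_YP^*\1_F\,(1-T^n\1_A)\,d\mu+o(1).
\end{align*}
The left side tends to $1-\int\1_F(x)P\1_A(y)\,d\eta\ge1-c(\eta)$. By (\ref{band}) the right side tends to
$$d\int\1_F(x)\big(1-P\1_A(y)\big)\,d\tilde\nu+d\int P^*\1_F(x)\big(1-\1_A(y)\big)\,d\tilde\nu .$$
This goes to 0 as $A\uparrow X$. Therefore $c(\eta)=1$, and $\eta$ is a self-joining by Lemma 1.

For an extremal sequence (\ref{good}) gives $\eta\ge d\nu$. This proves the theorem if $d\ge\frac23$. From now on $\frac12\le d<\frac23$.

\medskip
{\bf Step 3. A second band.} Define
$$Z=\{\ell<\kappa\},\qquad J=\{h-\kappa\le\ell<2\kappa\},\qquad V=T^{-\kappa}Z ,$$
where $Z,J\subset U$. We have $m(Z)\to1-d$. We may assume that $m(J)\to\gamma$ and that $\Delta^\kappa$ tends to a self-joining $\eta_0$. We claim that
\begin{equation}\label{J}
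\gamma\ge2-3d,\qquad \1_J\,P\1_{X\setminus Z}\approx0,\qquad \1_{J\setminus V}\approx0 .
\end{equation}

The band $Z'=Z\cap Y^\kappa$ has $m(Z')\to\min(1-d,d)=1-d$. Let $\lambda$ be a limit point of $\Delta^\kappa_{Z'}$. By (\ref{band}) the first marginal of $\eta_0-\lambda$ is at most $d\cdot\mu$, so $c(\lambda)\ge1-d$. Looking at the second marginal of $\lambda$ we get $\liminf m(T^\kappa Z')\ge1-d$. The sets $Z$ and $T^\kappa Z'$ are disjoint and lie in $\{\ell<2\kappa\}\subset J\cup Y^\kappa$. Hence $\gamma+d\ge2(1-d)$.

If $x\in J$ and $(x,y)\in W$, then $\ell(y)\le\ell(x)-\kappa<\kappa$. So the second claim follows from (\ref{far}).

If $x\in J$ and $T^\kappa x\in U$, then $T^\kappa x\in Z$, for otherwise $\ell(x)<h-\kappa$. So $J\setminus V\subset X\setminus T^{-\kappa}U$. The latter set is negligible, since for $A,B$ of finite measure $\liminf\mu(A\cap T^{-\kappa}U)\ge\eta_0(A\times B)$, and $\eta_0(A\times B)\to\mu(A)$ as $B\uparrow X$.

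\medskip
{\bf Step 4. Approximation on $J$.} Put
$$Q=\sum_{\kappa\le k<h}a_kT^k,\qquad q=\sum_{\kappa\le k<h}a_k\le1 .$$
First we show that, for every $A$ of finite measure,
\begin{equation}\label{Q}
q\to1,\qquad \1_Z\,(Q-P)\1_A\approx0 .
\end{equation}
By (\ref{mean}), $Q\1_{A_j}\ge\Pi P\1_{A_j}-\alpha_j$ on $Z$. Hence the negative part of $\1_Z(Q-P)\1_A$ is $\approx0$. Integrate over $F$ and use $Q\1_A\le q$, (\ref{band}) and $d<1$. We get $\liminf q\ge\int_FP\1_A\,d\mu$, and $A\uparrow X$ gives $q\to1$. For the positive part take $B\supset A$ of finite measure. Then
$$(Q-P)\1_A\le(1-P\1_B)-(Q-P)\1_{B\setminus A}.$$
Apply the result on the negative part to $B\setminus A$ and then let $B\uparrow X$. This proves (\ref{Q}).

Next we show that
\begin{equation}\label{weak}
\1_J\,(Q-P)f\to0\ \text{ weakly, for all }f\in L_2 .
\end{equation}
The functions $f$ with this property form a closed subspace. Since $T$ has simple spectrum, $P$ and $P^*$ commute, and so $L_2=\overline{PL_2}\oplus\ker P$. Thus two cases suffice.

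Let $f=P\1_A$. Put $g=(Q-P)\1_A$, so that $|g|\le1$ and $(Q-P)f=Pg$. By (\ref{J}) and (\ref{Q}),
$$|\1_JPg|\le P(\1_Z|g|)+\1_JP\1_{X\setminus Z}\approx0 .$$
The sequence $\1_JPg$ is bounded in $L_2$, so it tends weakly to 0.

Let $Pf=0$, and let $f_l$ be the value of $\Pi f$ on $T^lE$. The set $V$ is the disjoint union of the sets $T^iE$, $-\kappa\le i<0$. For these $i$ and for $\kappa\le k<h$ we have $0\le i+k<h$. So on $T^iE$ the function $Q\Pi f$ is the constant $\sum_{\kappa\le k<h}a_kf_{i+k}$. By (\ref{mean}), the mean of $P\Pi f$ on $T^iE$ differs from this constant only by terms with $0<k<\kappa$ or $h\le k<h+\kappa$. Each of these two ranges forms, together with $[\kappa,h)$, an interval of at most $h$ integers, so each has weight at most $1-q$. Minkowski's inequality gives
$$\|\1_VQ\Pi f\|_2\le\|P\Pi f\|_2+2(1-q)\|f\|_2\to0 .$$
Since $\Pi f\to f$ and $J\setminus V$ is negligible, (\ref{weak}) follows.

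\medskip
{\bf Step 5. Choice of the sequence.} By (\ref{weak}) and (\ref{band}),
$$\sum_{\kappa\le k<h}a_k\Delta^k_J\to\gamma\nu ,$$
and $q\,m(J)\to\gamma$. So Lemma 2 applies. The non-negative elements of $G_j$ lie in $[\kappa,h)$, hence there is an extremal sequence $k_j$ with $\Delta^{k_j}_J\to\gamma\nu$. The band $Y^{k_j}\subset Y^\kappa$ is disjoint from $J$. Therefore a limit point $\eta$ of $\Delta^{k_j}$ satisfies
$$\eta\ge(d+\gamma)\nu\ge(2-2d)\nu\ge\tfrac23\nu .$$
By Step 2, $\eta$ is a self-joining, and so is $\nu'=3\eta-2\nu$. $\square$

\section{The centralizer of a nonsingular rank one transformation}

For an invertible nonsingular $S$ put $S'=d(\mu\circ S)/d\mu$ and $\hat Sf=S'\cdot f\circ S$. This is an isometry of $L_1$. Strong convergence of these isometries defines the usual {\it weak topology}, in which the invertible nonsingular transformations form a Polish group (see \cite{DS}). A nonsingular $T$ has {\it rank one} if it has approximating towers $U_j$ as in Section 1, with $T'$ constant on each level other than the top one. This includes all measure-preserving rank one transformations and the nonsingular cutting and stacking constructions with one tower.

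\medskip
{\bf THEOREM 3.} {\it Let $T$ be a nonsingular rank one transformation, and let $S$ be an invertible nonsingular transformation commuting with $T$. Then there are integers $k_j$ such that $\|\hat T^{k_j}f-\hat Sf\|_1\to0$ for all $f\in L_1$. In particular, if $T$ preserves a finite or infinite measure $\mu$, then so does $S$, and $\mu(T^{-k_j}A\,\triangle\,S^{-1}A)\to0$ for all $A$ of finite measure.}

\medskip
{\bf COROLLARY 2.} {\it The centralizer of a nonsingular rank one transformation $T$ is commutative. It is uncountable if $T$ is rigid, that is, if $T^{k_j}\to Id$ for some $|k_j|\to\infty$. Otherwise it consists of the powers of $T$.}

\medskip
{\bf REMARK.} For a finite invariant measure Theorem 3 is King's theorem \cite{K86}. In infinite measure the centralizer was known to be trivial for mixing \cite{R11}, \cite{RT} and for partially bounded \cite{G} rank one transformations, and for those with polynomial weak closure \cite{R19}. The idea of carrying an approximation from a part of the tower to its image under $S$ is taken from Ryzhikov's proof of King's theorem (see \cite{R93}, \cite{JRR}). We combine it with the choice of the least shift, which controls the domain and the range of the approximation at the same time.

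\medskip
Proof of Corollary 2. By Theorem 3 the centralizer is the closure of the cyclic group $\{T^k\}$. If $T$ is not rigid, this cyclic group is discrete, hence closed. If $T$ is rigid, its closure is a Polish group without isolated points. $\square$

\medskip
We keep the notation $U,h,\ell,\Pi,Y^k$; note that $\Pi f\to f$ in $L_1$. Fix $\varphi>0$ with $\int\varphi\,d\mu=1$, and let now $m=\varphi\mu$. The set $W=U\cap S^{-1}U$ satisfies $m(W)\to1$. For $x\in W$ put
$$k(x)=\ell(Sx)-\ell(x),\qquad c(x)=\frac{S'(x)}{(T^{k(x)})'(x)} .$$
For $f\in L_1$ define
$$e_f(x)=\big\|\1_{Y^k}\,(c\,\hat T^k\Pi f-\Pi\hat Sf)\big\|_1 ,$$
where $k=k(x)$ and $c=c(x)$ are treated as constants inside the norm.

\medskip
{\bf LEMMA 3.} {\it For each $f\in L_1$ we have $e_f\to0$ in $m$-measure as $j\to\infty$.}

\medskip
Proof. Since $S$ commutes with $T$, the set $W_k=\{x\in W:k(x)=k\}$ consists of whole orbit segments running from the lowest level $D$ of $Y^k$ to its highest level. For $x\in W_k$ the points $Sx$ and $T^kx$ lie in the same level. This has two consequences. First,
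$$\hat S\Pi f(x)=c(x)\,\hat T^k\Pi f(x).$$
Second, within a segment the chain rule gives $c(Tx)/c(x)=T'(Sx)/T'(T^kx)=1$. So $c$ and $e_f$ are constant on each segment.

If $\psi$ is constant on the levels of $Y^k$ and $x\in D$, then
$$\sum_{n=0}^{h-|k|-1}\hat T^n\psi(x)=\frac1{\mu(D)}\int_{Y^k}\psi\,d\mu .$$
For $x\in D\cap W_k$ apply this to $\psi=\Pi\varphi$ and to $\psi=|c(x)\hat T^k\Pi f-\Pi\hat Sf|$. We get
$$\sum_n\hat T^n(e_f\,\Pi\varphi)(x)=\frac{e_f(x)\,m(Y^k)}{\mu(D)}\le\frac{e_f(x)}{\mu(D)}=\sum_n\hat T^n\big|\hat S\Pi f-\Pi\hat Sf\big|(x).$$
Integration over $D\cap W_k$ and summation over $k$ give
$$\int_We_f\,\Pi\varphi\,d\mu\le\|\hat S\Pi f-\Pi\hat Sf\|_1\to0 .$$
Since $\Pi\varphi\to\varphi$ in $L_1$, the lemma follows. $\square$

\medskip
Proof of Theorem 3. Fix a countable dense subset of $L_1$ containing $\varphi$. By Lemma 3 and a diagonal argument there are sets $X_j\subset W$ with $m(X_j)\to1$ and $\sup_{X_j}e_f\to0$ for each $f$ in this subset. Choose $x_j\in X_j$ with the least value of $|k(x)|$, and put
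$$k=k_j=k(x_j),\qquad c=c_j=c(x_j),\qquad Y=Y^k,\qquad Z=T^kY .$$
Each of $U\setminus Y$, $U\setminus Z$ consists of $|k|$ consecutive levels. By minimality, for $x\in X_j$ the points $x$ and $Sx$ cannot both lie in $U\setminus Y$, and cannot both lie in $U\setminus Z$. So for $\tilde Y=Y\cup S^{-1}Y$ we have
\begin{equation}\label{cover}
m(\tilde Y)\to1,\qquad m(T^k\tilde Y)=m(Z\cup S^{-1}Z)\to1 .
\end{equation}
Since $S$ is nonsingular, the second relation implies $\liminf m(Z)>0$. Moreover,
$$c\,m(Z)=\|\1_Y\,c\,\hat T^k\Pi\varphi\|_1\le1+e_\varphi(x_j),$$
so the numbers $c_j$ are bounded. We may therefore drop $\Pi$ in the definition of $e_f(x_j)$ and use density:
$$\|\1_Y(c\,\hat T^k-\hat S)f\|_1\to0\qquad\text{for all }f\in L_1 .$$
Applying the isometry $\hat S$, which commutes with $\hat T$, we get $\|\1_{S^{-1}Y}(c\,\hat T^k-\hat S)\hat Sf\|_1\to0$. As $\hat S$ is onto,
\begin{equation}\label{last}
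\|\1_{\tilde Y}(c\,\hat T^k-\hat S)f\|_1\to0\qquad\text{for all }f\in L_1 .
\end{equation}
By (\ref{cover}), both $\int_{X\setminus\tilde Y}|\hat Sf|\,d\mu$ and $\int_{X\setminus\tilde Y}|\hat T^kf|\,d\mu=\int_{X\setminus T^k\tilde Y}|f|\,d\mu$ tend to 0. So (\ref{last}) gives $c_j\hat T^{k_j}f\to\hat Sf$ in $L_1$. Comparing norms we get $c_j\to1$, and thus $\hat T^{k_j}f\to\hat Sf$.

If $T$ preserves $\mu$, then $\hat S\1_A$ is a limit of indicators for each $A$ of finite measure. Hence $S'=1$, and the last assertion follows. $\square$

\end{document}
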